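\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LL}{\log\log}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof. }}

\begin{document}
\title{\bf Model selection without a bound on the order in causal time series with exogenous covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We study order selection in a class of causal processes that contains the ARMAX, GARCH-X, threshold ARX and double autoregressive models. The penalized Gaussian quasi-likelihood is minimized over all orders, with no fixed or growing upper bound. We prove that BIC is strongly consistent, and that so is the Hannan--Quinn criterion with penalty $c\LL n$ per parameter once $c$ exceeds an explicit constant. For ARMAX models this constant is $2$, which is already necessary for two nested autoregressions. The main step is an almost sure bound $C(k+\LL n)$ on the quasi-likelihood ratio, valid for all dimensions $k$ at once. We need moments of some order $r>4$ and a bound on the $\ell^1$ norms of the candidate filters. Overfitted models may be unidentifiable and the true parameter may lie on the boundary. For Yule--Walker fitting of autoregressions with log-concave noise, we also remove all restrictions on the coefficients.

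\section{Introduction}
Information criteria choose the orders of a time series model by minimizing a penalized likelihood over a list of candidates. Their consistency is usually proved for a finite list that is known to contain the true model. The statistician is thus assumed to know a bound on the very quantity to be estimated. This paper removes that assumption.

Let $X_t$ be a vector of covariates. Let $U_t\in\R^{d_1}$ and $V_t\in[0,\infty)^{d_2}$ be known functions of $(Y_t,X_t)$. For instance, $U_t$ may be $(Y_t,X_t)$ and $V_t$ the vector of its squared components. Either vector may be absent. We consider the models
\begin{equation}\label{Model}
Y_t=f^t_\theta+(H^t_\theta)^{1/2}\xi_t,\qquad
f^t_\theta=\mu+\sum_{j\ge1}a_j'U_{t-j},\qquad
H^t_\theta=\omega+\sum_{j\ge1}c_j'V_{t-j},
\end{equation}
where $(\xi_t)$ is i.i.d.\ with mean $0$ and variance $1$. They belong to the affine causal class of Bardet and Wintenberger (2009), extended to covariates by Diop and Kengne (2021). The sequences $(a_j)$ and $(c_j)$ may depend nonlinearly on finitely many parameters, as they do in ARMA and GARCH models.

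For orders below a known bound, strong consistency goes back to Hannan and Quinn (1979) for autoregressions and to Hannan (1980) for ARMA models. Finite collections of causal models are treated by Bardet, Kamila and Kengne (2020), Kengne (2021) and Diop and Kengne (2021). The last paper, which is our starting point, obtains strong consistency for the penalty $c\LL n$, with an unspecified $c$, under identifiability and at an interior point.

Other authors let the bound grow with $n$. An, Chen and Hannan (1982) allow autoregressive orders up to a power of $\log n$, and Jirak (2012) allows a power of $n$ for convergence in probability. P\"otscher (1990) handles infinitely many ARMA models by modifying the selection rule. Mendes (2026) proves convergence in probability with a BIC-type penalty for diverging families of dependent, unidentifiable models, and notes that this argument gives neither almost sure consistency nor the rate $\LL n$.

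Consistency of the global minimizer over all orders is known for finite-state Markov chains, by the theorem of Csisz\'ar and Shields (2000) on BIC, and for i.i.d.\ location mixtures with bounded parameters, by Gassiat and van Handel (2013). To our knowledge it has remained open for AR, ARMA and GARCH models. The difficulty is that the criterion then compares models whose dimension and memory are of the same size as the sample. We obtain the following results.

\begin{enumerate}
\item[(i)] \textbf{A likelihood ratio bound in all dimensions.} Almost surely, for large $n$ and every $k$, no model of dimension $k$ improves on the true quasi-log-likelihood by more than $C(k+\LL n)$ (Theorem \ref{th1}).
\item[(ii)] \textbf{Consistency with no bound on the order.} Let $\kappa_n=o(n)$ be the penalty per parameter. The global minimizer is weakly consistent if $\kappa_n\to\infty$. It is strongly consistent if $\liminf\kappa_n/\LL n$ exceeds an explicit constant (Theorem \ref{th2}). This constant is $2$ for ARMAX models and $\E\xi_0^4-1$ for GARCH-X models.
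\item[(iii)] \textbf{The original Hannan--Quinn procedure.} For autoregressions with log-concave noise, the Yule--Walker criterion minimized over all $k\ge0$ is strongly consistent for every $c>2$, with no constraint on the coefficients (Theorem \ref{th3}).
\end{enumerate}

Section 2 gives the assumptions and the likelihood ratio bound. Section 3 deals with model selection and Section 4 with examples. Section 5 concludes, and all proofs are in Section 6.

\section{Assumptions and the quasi-likelihood ratio}
\subsection{Assumptions}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_s$ for the $L^s$ norm of a random variable. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm of a sequence or the operator norm of a matrix.

Let $e_t=(\xi_t,\eta_t)$, $t\in\Z$, be i.i.d., where $\eta_t$ drives the covariates, and let $\mathcal F_t=\sigma(e_s,\,s\le t)$. A process is \emph{causal} if $\zeta_t=g(e_t,e_{t-1},\ldots)$ for a measurable $g$. Following Wu (2005), set $\vartheta_s(i;\zeta)=\|\zeta_i-\zeta_i^\circ\|_s$ for $i\ge0$, where $\zeta_i^\circ$ is obtained from $\zeta_i$ by replacing $e_0$ with an independent copy. Fix $r>4$ and $\gamma>3/2$, and put $p=r/2$. A causal process is called \emph{regular} if $\zeta_0\in L^p$ and $\vartheta_p(i;\zeta)=O(i^{-\gamma})$.

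\begin{enumerate}
\item[(\textbf{A1}):] $\xi_0$ and $U_0$ belong to $L^r$, and the processes $U$ and $V$ are regular.
\item[(\textbf{A2}):] The spectral density matrices of $U$ and of $V$ are each nonsingular at every frequency.
\end{enumerate}

Write $\theta=(\mu,\omega,\theta_1,\theta_2,\ldots)$ with $\theta_j=(a_j,c_j)$, and let $\theta^*$ be the true parameter. For constants $M\ge1$ and $\rho>0$, define
\[
\Theta=\Big\{\theta:\ |\mu|+\omega+\sum_{j\ge1}|\theta_j|\le M,\ \ \omega\ge1/M,\ \ c_j\in[0,\infty)^{d_2}\text{ for all }j\Big\}.
\]
For $k\ge1$, let $\Theta(k)$ be the set of $\theta\in\Theta$ such that
\begin{equation}\label{cone}
\sum_{j\ge1}e^{\rho j/k}|\theta_j|\le M
\quad\text{and}\quad
\sum_{j\ge1}e^{2\rho j/k}|\theta_j-\theta_j^*|^2\le M^2\sum_{j\ge1}|\theta_j-\theta_j^*|^2 .
\end{equation}
These sets increase with $k$. The second inequality says that $\theta-\theta^*$, however small, is carried mostly by the first $O(k)$ lags. It takes the place of identifiability, and Proposition \ref{prop1} shows that it holds in ARMA and GARCH models of order $k$. The sets $\Theta(k)$ enter only the analysis, so $M$ and $\rho$ may depend on $\theta^*$.

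\begin{enumerate}
\item[(\textbf{A3}):] $Y$ satisfies (\ref{Model}) with $\theta=\theta^*$, and $\theta^*\in\Theta(1)$.
\end{enumerate}

\subsection{A bound in all dimensions}
Let $\widehat f^t_\theta$ and $\widehat H^t_\theta$ be given by (\ref{Model}) with the sums restricted to $j<t$. The Gaussian quasi-log-likelihood and the likelihood ratio statistic are
\[
\widehat L_n(\theta)=-\frac12\sum_{t=1}^n\widehat q_t(\theta),\qquad
\widehat q_t(\theta)=\frac{(Y_t-\widehat f^t_\theta)^2}{\widehat H^t_\theta}+\log\widehat H^t_\theta,\qquad
D_n(\theta)=2\big(\widehat L_n(\theta)-\widehat L_n(\theta^*)\big).
\]
We define $q_t(\theta)$ in the same way without hats, and write $f_t=f^t_{\theta^*}$ and $H_t=H^t_{\theta^*}$.

To each $\theta$ we attach the sequence $\delta(\theta)=(\delta_j)_{j\ge0}$, where $\delta_0=\E(f^0_\theta-f_0,\,H^0_\theta-H_0)$ and $\delta_j=(\delta_j^a,\delta_j^c)=\theta_j-\theta_j^*$ for $j\ge1$. For any square summable $\delta$ of this form, set
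\[
\Delta_t(\delta)=(y_t,z_t)=\delta_0+\sum_{j\ge1}\big((\delta_j^a)'(U_{t-j}-\E U_0),\ (\delta_j^c)'(V_{t-j}-\E V_0)\big),
\qquad u_t=\frac{y_t}{\sqrt{H_t}},\quad v_t=\frac{z_t}{H_t}.
\]
Thus $\Delta_t(\delta(\theta))=(f^t_\theta-f_t,\,H^t_\theta-H_t)$. The curvature and the variance of the score in the direction $\delta$ are
\[
F(\delta)=\E\big(u_0^2+v_0^2/2\big),\qquad G(\delta)=\E\big(2\xi_0u_0+(\xi_0^2-1)v_0\big)^2 .
\]
For $\Theta'\subset\Theta$, let $c^*(\Theta')$ be the smallest $c\ge0$ such that $G(\delta(\theta))\le2cF(\delta(\theta))$ on $\Theta'$. Conditioning on $\mathcal F_{-1}$ gives
\begin{equation}\label{cstar}
c^*(\Theta')\le\lambda_{\max}\begin{pmatrix}2&\sqrt2\,\E\xi_0^3\\ \sqrt2\,\E\xi_0^3&\E\xi_0^4-1\end{pmatrix}.
\end{equation}
The right-hand side equals $2$ for Gaussian noise. It can be replaced by $2$ if only the mean varies over $\Theta'$, and by $\E\xi_0^4-1$ if only the variance varies, where $\theta^*\in\Theta'$.

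\begin{thm}\label{th1}
Assume (\textbf{A1})--(\textbf{A3}).
\begin{enumerate}
\item[(i.)] There are nonrandom constants $C,c>0$ such that, almost surely, for all large $n$,
\begin{align}
D_n(\theta)&\le C(k+\LL n)&&\text{for all }k\ge1\text{ and }\theta\in\Theta(k),\label{main1}\\
D_n(\theta)&\le C(k+\LL n)-cn\|\delta(\theta)\|^2&&\text{for all }k\le n^{4/5}\text{ and }\theta\in\Theta(k).\label{main2}
\end{align}
\item[(ii.)] $\sup_{k\ge1}k^{-1}\sup_{\theta\in\Theta(k)}D_n(\theta)=O_P(1)$.
\item[(iii.)] For each fixed $k$ and each $\Theta'\subset\Theta(k)$,
\[
\limsup_{n\to\infty}\frac{\sup_{\theta\in\Theta'}D_n(\theta)}{\LL n}\le c^*(\Theta')\quad a.s.
\]
\end{enumerate}
\end{thm}

In (\ref{main1}) the dimension and the iterated logarithm are added, not multiplied. This is why enlarging the collection to all orders has no cost in the penalty.

\section{Model selection}
\subsection{Model selection framework}
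Let $\mathcal M$ be a countable collection of models. Each $m\in\mathcal M$ has an integer dimension $|m|\ge1$ and a nonempty parameter set $\Theta_m\subset\Theta$, compact in $\ell^1$. The models need not be nested.
\begin{enumerate}
\item[(\textbf{M1}):] There are finitely many models of each dimension, and $\Theta_m\subset\Theta(|m|)$ for all $m$.
\item[(\textbf{M2}):] Some model $m^*$ contains $\theta^*$, and every other model containing $\theta^*$ has a larger dimension.
\end{enumerate}

\subsection{Criterion and asymptotic results}
Let $\widehat\theta(m)$ maximize $\widehat L_n$ over $\Theta_m$. For a penalty $\kappa_n>0$, define
\[
\widehat C_n(m)=-2\widehat L_n(\widehat\theta(m))+\kappa_n|m|,\qquad
\widehat m_n\in\operatorname*{argmin}_{m\in\mathcal M}\widehat C_n(m).
\]
The minimum is taken over the whole of $\mathcal M$ for every $n$. It is attained because $-2\widehat L_n\ge-n\log M$ on $\Theta$. Put $c^*=c^*(\bigcup_m\Theta_m)$.

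\begin{thm}\label{th2}
Assume (\textbf{A1})--(\textbf{A3}), (\textbf{M1}), (\textbf{M2}) and $\kappa_n/n\to0$.
\begin{enumerate}
\item[(i.)] If $\kappa_n\to\infty$, then $P(\widehat m_n=m^*)\to1$.
\item[(ii.)] If $\liminf\kappa_n/\LL n>c^*$, then almost surely $\widehat m_n=m^*$ for all large $n$, and
\[
\big\|\delta(\widehat\theta(\widehat m_n))\big\|=O\big(\sqrt{\LL n/n}\big).
\]
\end{enumerate}
In particular, BIC ($\kappa_n=\log n$) is strongly consistent.
\end{thm}

Some link between the dimension of a model and its lags, such as (\textbf{M1}), is necessary. Take Gaussian white noise and the one-parameter models $Y_t=aY_{t-j}+\xi_t$, $j\ge1$. By the Gumbel limit theorem of Xiao and Wu (2014) for sample autocovariances, the largest likelihood ratio statistic over $j\le n^{3/4}$ is $(3/2+o_P(1))\log n$. BIC is therefore inconsistent for that collection.

In the setting of Hannan and Quinn (1979), the bound on the coefficients can be dropped as well. Let $\widehat\sigma_k^2$ be the Yule--Walker residual variance of order $k$. It is computed from $\widehat\gamma_j=n^{-1}\sum_{t=1}^{n-|j|}Y_tY_{t+|j|}$, with $\widehat\gamma_j=0$ for $|j|\ge n$. Define
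\[
\widehat k_n\in\operatorname*{argmin}_{k\ge0}\big\{n\log\widehat\sigma_k^2+\kappa_nk\big\}.
\]

\begin{thm}\label{th3}
Let $Y$ be a centered causal autoregression of exact order $k^*$, whose i.i.d.\ innovations have a log-concave density. If $\kappa_n/n\to0$ and $\liminf\kappa_n/\LL n>2$, then almost surely $\widehat k_n=k^*$ for all large $n$.
\end{thm}

The constant $2$ is optimal. Hannan and Quinn (1979) show that with $\kappa_n=c\LL n$ and $c<2$, the order $k^*+1$ is preferred to $k^*$ infinitely often.

\section{Some examples}
\subsection{Rational lag models of all orders}
For a power series $g(z)=\sum_jg_jz^j$, let $\|g\|_W=\sum_j|g_j|$. Consider the parameters of the form
\[
\sum_{j\ge1}a_jz^j=\frac{A(z)}{B(z)},\qquad\sum_{j\ge1}c_jz^j=\frac{\widetilde A(z)}{\widetilde B(z)},
\]
where $A,\widetilde A$ are vectors of polynomials vanishing at $0$, and $B,\widetilde B$ are scalar polynomials equal to $1$ at $0$. A model $m$ prescribes a maximal degree for each of these $d_1+d_2+2$ polynomials, and $|m|$ is one plus the sum of these degrees. The additive constant does not affect $\widehat m_n$. A covariate is excluded by giving it degree zero, so covariates and orders are selected together. Let $\mathcal M$ consist of all choices of degrees.

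Fix $M_0\ge2$. The set $\Theta_m$ is defined by these degrees, by $c_j\ge0$, and by
\begin{equation}\label{W}
|\mu|\le M_0,\qquad M_0^{-1}\le\omega\le M_0,\qquad
\|g\|_W\le M_0\ \text{ for }g\in\{A,\ B,\ 1/B,\ \widetilde A,\ \widetilde B,\ 1/\widetilde B\}.
\end{equation}
Further closed constraints may be added, such as sign constraints or $\mu=0$. Condition (\ref{W}) lets roots approach the unit circle as the order grows, as in $1-z^q/2$.

\begin{prop}\label{prop1}
Suppose that $Y$ satisfies (\ref{Model}) with rational filters which, written in lowest terms, obey the above constraints. Let $m^*$ be the list of their exact degrees. Then (\textbf{A3}), (\textbf{M1}) and (\textbf{M2}) hold for suitable $M$ and $\rho$.
\end{prop}

Assumption (\textbf{A2}) holds whenever each of $U$ and $V$ can be turned into a white noise with nonsingular covariance by a summable filter of square matrices.

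\subsection{ARMAX and threshold ARX models}
Let $V$ be absent. The choice $U_t=(Y_t,X_t)$ gives the ARMAX models, and $U_t=(Y_t^+,Y_t^-,X_t)$ gives their threshold versions. For a causal invertible ARMA process without covariates, (\textbf{A1}) and (\textbf{A2}) reduce to $\xi_0\in L^r$.

\begin{Corol}\label{cor1}
In the setting of Proposition \ref{prop1}, assume (\textbf{A1}) and (\textbf{A2}), with $V$ absent and $\omega$ ranging freely over $[M_0^{-1},M_0]$. Let $M_0^{-1}<\omega^*<M_0$. If $\kappa_n/n\to0$ and $\liminf\kappa_n/\LL n>2$, then $\widehat m_n$ is strongly consistent, whatever the skewness and kurtosis of the noise.
\end{Corol}

\subsection{GARCH-X models}
Let $U$ be absent and $\mu=0$. With nonnegative covariates, $V_t=(Y_t^2,X_t)$ gives the GARCH-X models, and $V_t=((Y_t^+)^2,(Y_t^-)^2,X_t)$ gives their asymmetric versions. Theorem \ref{th2} applies with $c^*=\E\xi_0^4-1$. Without covariates the hypotheses take a simple form.

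\begin{Corol}\label{cor2}
Consider the models $H_t=\alpha_0+\sum_{i\le k_1}\alpha_iY_{t-i}^2+\sum_{j\le k_2}\beta_jH_{t-j}$ for all $k_1,k_2\ge0$, with nonnegative coefficients and
\[
M_0^{-1}\le\alpha_0\le M_0,\qquad\sum_{i\ge1}\alpha_i\le M_0,\qquad\sum_{j\ge1}\beta_j\le1-M_0^{-1}.
\]
Let $Y$ be a strictly stationary solution of one of them, with coprime lag polynomials. Assume that $\xi_0^2$ is not constant and that $\E|Y_0|^r<\infty$ for some $r>4$. If $\kappa_n/n\to0$ and $\liminf\kappa_n/\LL n>\E\xi_0^4-1$, then almost surely the selected orders equal the true ones for all large $n$.
\end{Corol}

\subsection{Double autoregressive models with covariates}
Take $U_t=(Y_t,X_t)$ and let $V_t$ be the vector of its squared components. With $B=\widetilde B=1$, this is the model that Diop and Kengne (2021) fit to air pollution data. Under (\textbf{A1}) and (\textbf{A2}), Theorem \ref{th2} gives consistent joint selection of the covariates and of all the orders in the mean and the variance, with $c^*$ bounded by (\ref{cstar}).

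\section{Summary and conclusion}
For the class (\ref{Model}), BIC and the Hannan--Quinn criterion are strongly consistent without any bound on the order. The results do not cover the whole affine causal class. In particular, they leave out ARMA-GARCH models in which the variance is driven by the fitted residuals of the mean equation, and power GARCH models with exponent other than $2$. The $\ell^1$ bound on the filters has been removed only in the setting of Theorem \ref{th3}. We also do not treat GARCH processes with an infinite fourth moment.

\section{Proofs of the main results}
The letters $C$ and $c$ denote positive nonrandom constants that may change from line to line. They do not depend on $n$, $N$, $k$, $x$ or $\theta$. We write $\E_{t-1}$ for the expectation given $\mathcal F_{t-1}$. The use of chaining and peeling on dyadic time blocks follows van Handel (2011) and Gassiat and van Handel (2013).

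Besides the Azuma and Freedman inequalities, we use three published results.
\begin{enumerate}
\item[(T1)] (Pinelis, 1994.) Let $(d_t)$ be martingale differences with values in $\mathbb C^J$ with the maximum norm, or in the $J\times J$ matrices with the operator norm. For $s\ge2$,
$\|\sum_td_t\|_s\le C_s\sqrt{\log 2J}\,(\sum_t\|d_t\|_s^2)^{1/2}$.
This is Burkholder's inequality in a $2$-smooth space, applied to the $\ell^q$ or Schatten norm with $q$ of order $\log 2J$.
\item[(T2)] (Bercu and Touati, 2008.) For real square integrable martingale differences $d_t$, the process $\exp\sum_{t\le n}\{ad_t-a^2(d_t^2+\E_{t-1}d_t^2)/2\}$ is a supermartingale for every real $a$.
\item[(T3)] (Talagrand, 2014, Chapter 2.) Let $\mathcal T$ be a subset of a Hilbert space containing $0$. Let $(Z_a)_{a\in\mathcal T}$ be a separable process with $Z_0=0$ and $P(|Z_a-Z_b|>y)\le2\exp(-y^2/2\|a-b\|^2)$. With probability at least $1-Ce^{-y}$, we have $\sup_a|Z_a|\le C(\mathrm w(\mathcal T)+\sqrt y\,\mathrm{diam}\,\mathcal T)$, where $\mathrm w$ is the Gaussian width.
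\end{enumerate}

A centered causal process can be written $\zeta_t=\sum_{i\ge0}(\E_{t-i}\zeta_t-\E_{t-i-1}\zeta_t)$. For fixed $i$ the summands are martingale differences in $t$, with $L^s$ norm at most $\vartheta_s(i;\zeta)$. Also, the supremum of a trigonometric polynomial of degree $n$ is at most twice its maximum over $7n$ equally spaced points. Hence (T1) gives, for $s\ge2$ and $n\ge2$,
\begin{equation}\label{dft}
\Big\|\sum_jb_j'\zeta_{-j}\Big\|_s\le C_s\|b\|\sum_i\vartheta_s(i;\zeta),\qquad
\Big\|\sup_\lambda\Big|\sum_{t=1}^n\zeta_te^{\mathrm it\lambda}\Big|\Big\|_s\le C_s\sqrt{n\log n}\sum_i\vartheta_s(i;\zeta).
\end{equation}

\subsection{Proof of Theorem \ref{th1}}
Throughout, $N$ runs over the powers of $2$ and $K=\lfloor N^{9/10}\rfloor$. Note that $(\log N)^{-2}$ is summable over such $N$. Lemmas \ref{lem1}--\ref{lem5} deal with $k\le N^{4/5}$, and Lemma \ref{lem6} with larger $k$. By (\textbf{A1}) and (\textbf{A3}), the process $(H_t)$ is regular and $Y_0\in L^r$.

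\begin{lem}\label{lem1}
Let $\zeta$ be regular and centered, and let $w$ be regular with values in $[0,1]$. Put $\mathbf x_t=(1,\zeta_{t-1}',\ldots,\zeta_{t-K}')'$. For $n\in\{N/2,N\}$,
\[
\Big\|\frac1n\sum_{t=1}^nw_t\mathbf x_t\mathbf x_t'-\E w_0\mathbf x_0\mathbf x_0'\Big\|\longrightarrow0\quad a.s.
\]
\end{lem}

\pf
Let $L=\lceil N^\epsilon\rceil$ with $\epsilon>0$ small. Define $\tilde\zeta_t$ by clipping the coordinates of $\zeta_t$ at $\pm L$, taking the expectation given $e_t,\ldots,e_{t-L+1}$, and centering. Then $\|\zeta_0-\tilde\zeta_0\|_2\le CL^{-c}$ and
\[
\vartheta_2(i;\zeta-\tilde\zeta)\le2\min\{\vartheta_2(i;\zeta),\ \|\zeta_0-\tilde\zeta_0\|_2\}.
\]
The sum of these coefficients is therefore $O(N^{-c})$. Define $\tilde{\mathbf x}_t$ from $\tilde\zeta$. By Parseval's identity,
\[
\sum_{t\le N}\big(b'(\mathbf x_t-\tilde{\mathbf x}_t)\big)^2\le|b|^2\sup_\lambda\Big|\sum_{t=1-K}^N(\zeta_t-\tilde\zeta_t)e^{\mathrm it\lambda}\Big|^2 .
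\]
This is $o(N)|b|^2$ almost surely, by (\ref{dft}) and the Borel--Cantelli lemma. Similarly, $\|b'(\mathbf x_0-\tilde{\mathbf x}_0)\|_2=o(1)|b|$ and $\|b'\mathbf x_0\|_2\le C|b|$. It thus suffices to prove the lemma for $\tilde{\mathbf x}_t$.

Next, replace $w_t$ by $\tilde w_t=\E(w_t\mid e_t,\ldots,e_{t-K+1})$. We have $\|w_0-\tilde w_0\|_2^2\le\sum_{i\ge K}\vartheta_2(i;w)^2\le CK^{1-2\gamma}$ and $|\tilde{\mathbf x}_t|^2\le CKL^2$. The resulting error has expected norm at most $CL^2K^{3/2-\gamma}$, which is $O(N^{-c})$ for small $\epsilon$.

Finally, cut $\{1,\ldots,n\}$ into consecutive blocks of length $2K$, the last one possibly shorter. Let $A_l$ be the sum of $\tilde w_t\tilde{\mathbf x}_t\tilde{\mathbf x}_t'$ over block $l$. The $A_l$ with $l$ of a given parity are independent. Since $\sum_i\vartheta_4(i;\tilde\zeta)\le CL^2$, Parseval's identity and (\ref{dft}) with $s=4$ give $(\E\|A_l\|^2)^{1/2}\le CKL^4\log N$. By (T1),
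\[
\E\Big\|\frac1n\sum_l(A_l-\E A_l)\Big\|\le C(K/N)^{1/2}L^4(\log N)^{3/2}=O(N^{-c})
\]
for small $\epsilon$. The Borel--Cantelli lemma completes the proof.\fin

Define two Hilbert norms by
\[
\|\delta\|_{[k]}^2=\sum_{j\ge0}e^{2\rho j/k}|\delta_j|^2,\qquad
\|\delta\|_{(N)}^2=\sum_{j\le K}|\delta_j|^2+\sum_{j>K}j^2|\delta_j|^2 .
\]
If $\delta=\delta(\theta)$ with $\theta\in\Theta(k)$ and $k\le2N^{4/5}$, then (\ref{cone}) gives, uniformly as $N\to\infty$,
\begin{equation}\label{norms}
\sum_{j\ge0}|\delta_j|\le C,\qquad\|\delta\|_{[k]}\le M\|\delta\|,\qquad\sum_{j>K}j^2|\delta_j|^2=o(1)\|\delta\|^2 .
\end{equation}

\begin{lem}\label{lem2}
There are constants $C_0,c_0,T_0>0$ such that, almost surely, for all large $N$,
\begin{align}
\sum_{t\le N}|\Delta_t(\delta)|^2&\le C_0N\|\delta\|_{(N)}^2\qquad\text{for all }\delta,\label{up}\\
\sum_{t\le N/2}|\Delta_t(\delta)|^2\,\1\{H_t\le T_0,\ |\Delta_t(\delta)|\le T_0\}&\ge c_0N\|\delta\|^2\label{low}
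\end{align}
for all $\delta=\delta(\theta)$ with $\theta\in\Theta(k)$ and $k\le2N^{4/5}$. Moreover, $F(\delta)\ge c\|\delta\|^2$ and $G(\delta)\le C\|\delta\|^2$ for all $\delta$.
\end{lem}

\pf
Let $\zeta_t=(U_t-\E U_0,V_t-\E V_0)$. By the Cauchy--Schwarz inequality and the ergodic theorem applied to $\sum_jj^{-2}|\zeta_{t-j}|^2$, the part of $\Delta_t$ coming from lags $j>K$ has sum of squares at most $CN\sum_{j>K}j^2|\delta_j|^2$. Together with Lemma \ref{lem1}, this proves (\ref{up}). With (\ref{norms}) it also shows that, for $w$ as in Lemma \ref{lem1} and uniformly over the $\delta$ in (\ref{low}),
\begin{equation}\label{lln}
\frac2N\sum_{t\le N/2}w_t|\Delta_t|^2=\E w_0|\Delta_0|^2+o(1)\|\delta\|^2 .
\end{equation}
The spectral densities of $U$ and $V$ are continuous, so (\textbf{A2}) gives $\E|\Delta_0|^2\ge c\|\delta\|^2$. By (\ref{lln}) with $w=1$, it remains to show that each of the two excluded sets of times contributes at most $\epsilon N\|\delta\|^2$ when $T_0$ is large.

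For the times with $H_t>T_0$, take $w_t=\min\{1,(H_t-T_0+1)^+\}$. H\"older's inequality and (\ref{dft}) give
\[
\E w_0|\Delta_0|^2\le C\|\delta\|^2P(H_0>T_0-1)^{1-2/p},
\]
and the last factor tends to $0$ as $T_0\to\infty$. This estimate also yields $F(\delta)\ge c\|\delta\|^2$. The bound on $G$ follows from $H_0\ge1/M$.

For the times with $|\Delta_t|>T_0$, write $\zeta=\zeta^\flat+\zeta^\sharp$, where $\zeta^\flat$ is $\zeta$ clipped at $\pm T$ and centered. Split $\Delta_t=\Delta_t^\flat+\Delta_t^\sharp$ accordingly, with $\delta_0$ in the first term. The $\ell^1$ bound in (\ref{norms}) gives $|\Delta_t^\flat|\le CT$. The process $\zeta^\sharp$ is regular, and $\sum_i\vartheta_2(i;\zeta^\sharp)\to0$ as $T\to\infty$ by dominated convergence. For large $T$, (\ref{lln}) applied to $\zeta^\sharp$ therefore gives $\sum_{t\le N/2}|\Delta_t^\sharp|^2\le\epsilon N\|\delta\|^2/4$. If $T_0\ge2CT$, then $|\Delta_t|>T_0$ implies $|\Delta_t|\le2|\Delta_t^\sharp|$.\fin

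Define the score $\Lambda_n$ and its coordinates $S_{n,j}$ by
\[
\Lambda_n(\delta)=\sum_{t=1}^n\big\{2\xi_tu_t+(\xi_t^2-1)v_t\big\}=\sum_{j\ge0}\delta_j'S_{n,j}.
\]
We say that a statement depending on $N$ and $x\in[1,\log N]$ \emph{holds at level $x$} if there are events $\Omega_N$, not depending on $x$ and occurring almost surely for all large $N$, such that
\[
P(\Omega_N\text{ occurs and the statement fails})\le Ce^{-x}.
\]
We always include (\ref{up}) and (\ref{low}) in $\Omega_N$. In the next two lemmas it suffices, by monotonicity, to consider $k\le2N^{4/5}$ equal to a power of $2$.

\begin{lem}\label{lem3}
At level $x$, for all $n\le N$ and $k\le N^{4/5}$,
\[
\sum_{j\ge0}e^{-2\rho j/k}|S_{n,j}|^2\le CN(k+x).
\]
\end{lem}

\pf
Cut the lags $\{0,\ldots,K\}$ into consecutive groups of size $b=\lceil\log N\rceil$, the last one possibly smaller. For a group $I$, let $d_t$ be the increment of $(S_{t,j})_{j\in I}$. Since $\xi_t$ is independent of the past, $\E|d_t|^p\le Cb^{p/2}$. Let $S^\flat$ be the martingale whose increments on this group are
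\[
d_t\1\{|d_t|\le N^{1/4}\}-\E_{t-1}\big(d_t\1\{|d_t|\le N^{1/4}\}\big).
\]
Put $S^\flat_{n,j}=0$ for $j>K$, and $S^\sharp=S-S^\flat$.

By Doob's inequality, $\E\max_{n\le N}|S^\sharp_{n,j}|^2$ is at most $CNb^{p/2}N^{-(p-2)/4}$ for $j\le K$, and at most $CN$ for $j>K$. Hence
\[
\E\sum_je^{-2\rho j/k}\max_{n\le N}|S^\sharp_{n,j}|^2\le CkN^{1-c}.
\]
There are $O(\log N)$ values of $k$. So almost surely, for large $N$, each of these sums is at most $kN$. We add this event to $\Omega_N$.

Let $\delta$ be a unit vector supported in one group. The martingale $\sum_j\delta_j'S^\flat_{n,j}$ has increments bounded by $2N^{1/4}$. On $\Omega_N$ its predictable variation is at most $C\sum_t|\Delta_t(\delta)|^2\le CN$. For a fixed $A$, $1\le y\le2b$ and large $N$, Freedman's inequality shows that its maximum exceeds $\sqrt{ANy}$ on $\Omega_N$ with probability at most $e^{-cAy}$. The unit sphere for $J$ lags has a $1/2$-net of size $e^{CJ}$.

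Take $A$ large. Use $y=J+x$ for the first $J\le b$ lags, and $y=b$ for each of the at most $N$ groups. Outside a subset of $\Omega_N$ of probability $Ce^{-x}$, we then have, for all $n\le N$,
\[
\sum_{j<J}|S^\flat_{n,j}|^2\le CN(J+x)\quad(J\le b),\qquad\sum_{j\in I}|S^\flat_{n,j}|^2\le CNb\quad\text{for every group }I.
\]
The first bound therefore holds for every $J$. Summation by parts completes the proof.\fin

\begin{lem}\label{lem4}
Let $\ell_t(\theta)=q_t(\theta^*)-q_t(\theta)$. At level $x$, for all $N/2<n\le N$, $k\le N^{4/5}$ and $\theta\in\Theta(k)$,
\[
\sum_{t\le n}\ell_t(\theta)\le C(k+x)-cN\|\delta(\theta)\|^2 .
\]
\end{lem}

\pf
We have $\ell_t=\xi_t^2-(\xi_t-u_t)^2/(1+v_t)-\log(1+v_t)$. Expanding the square gives the exact identity
\begin{equation}\label{ident}
\ell_t=2\xi_tu_t+(\xi_t^2-1)v_t-P_t+R_t,\qquad P_t=\frac{(u_t+\xi_tv_t)^2}{1+v_t},\qquad R_t=v_t-\log(1+v_t).
\end{equation}
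The term $R_t$ is predictable. The term $P_t$ is nonnegative and appears with a minus sign, so we may truncate it. Let $\chi(s)=\min\{1,(2-s)^+\}$ and, for $T\ge T_0$, put
\[
P_t^T=P_t\,\1\{|\xi_t|\le T,\ H_t\le T\}\,\chi(|\Delta_t|/T),\qquad Z_n(\delta)=\sum_{t\le n}(P_t^T-\E_{t-1}P_t^T).
\]

\emph{Step 1: the drift.} We claim that
\begin{equation}\label{drift}
\E_{t-1}P_t^T-R_t\ge c_1|\Delta_t|^2\1\{H_t\le T_0,\ |\Delta_t|\le T_0\}-\epsilon_T|\Delta_t|^2,
\end{equation}
where $c_1>0$ does not depend on $T$, and $\epsilon_T\to0$ as $T\to\infty$. Recall that $H_t$ and $H_t+z_t$ are at least $1/M$.

Suppose first that $H_t\le T$ and $|\Delta_t|\le T$. Then
\[
\E_{t-1}P_t-R_t=\frac{u_t^2}{1+v_t}+\log(1+v_t)-\frac{v_t}{1+v_t}.
\]
This is nonnegative, and it is at least $c_1|\Delta_t|^2$ when $H_t\le T_0$ and $|\Delta_t|\le T_0$. Moreover, $P_t\le(1+\xi_t^2)M^2|\Delta_t|^2$. So $\E_{t-1}(P_t-P_t^T)\le M^2|\Delta_t|^2\,\E[(1+\xi_0^2)\1\{|\xi_0|>T\}]$, and (\ref{drift}) follows.

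In the remaining cases, use $P_t^T\ge0$ and
\[
R_t\le\frac{v_t^2}{1+v_t}=\frac{z_t^2}{H_t(H_t+z_t)}\le M\min\{z_t^2/H_t,\ |z_t|\}.
\]
The right-hand side is at most $M|\Delta_t|^2/T$ if $H_t>T$ or $|\Delta_t|>T$. This proves (\ref{drift}).

Fix $T$ large. By (\ref{norms})--(\ref{low}), (\ref{ident}) and (\ref{drift}), on $\Omega_N$,
\begin{equation}\label{basic}
\sum_{t\le n}\ell_t\le\Lambda_n(\delta)+|Z_n(\delta)|-c_2N\|\delta\|^2\qquad(N/2<n\le N)
\end{equation}
for some $c_2>0$. By Lemma \ref{lem3} and (\ref{norms}), $|\Lambda_n(\delta)|\le C\|\delta\|\sqrt{N(k+x)}$ at level $x$.

\emph{Step 2: the martingale $Z_n$.} As a function of $\Delta_t$ on the half-plane $H_t+z_t\ge1/M$, the variable $P_t^T$ is Lipschitz with a nonrandom constant, and it vanishes at $0$. Let $\tau$ be the largest $n\le N$ such that $\sum_{t\le n}|\Delta_t(\delta)|^2\le C_0N\|\delta\|_{(N)}^2$ for all $\delta$. Then $\{\tau\ge t\}\in\mathcal F_{t-1}$, and $\tau=N$ on $\Omega_N$. By Azuma's maximal inequality with predictable bounds, the process $\max_{n\le\tau}|Z_n(\delta)|$ satisfies the hypothesis of (T3) for the norm $C\sqrt N\|\cdot\|_{(N)}$.

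The set $\{\delta(\theta):\theta\in\Theta(k),\ \|\delta(\theta)\|\le s\}$ lies in the ellipsoid $\|\delta\|_{[k]}\le Ms$. In the norm $\|\cdot\|_{(N)}$, this ellipsoid has diameter at most $Cs$ and Gaussian width at most
\[
Cs\Big(\sum_{j\le K}e^{-2\rho j/k}+\sum_{j>K}j^2e^{-2\rho j/k}\Big)^{1/2}\le Cs\sqrt k .
\]
Apply (T3) with $s_i=2^i\sqrt{(k+x)/N}$ and $y=x+k+i$, and sum the probabilities over $i\ge0$ and $k$. At level $x$, we get $|Z_n(\delta)|\le C(k+x)2^i\sqrt{1+i}$ whenever $\|\delta\|\le s_i$. Taking the smallest such $i$ gives
\[
|Z_n(\delta)|\le\tfrac13c_2N\|\delta\|^2+C(k+x).
\]
The same bound holds for $|\Lambda_n(\delta)|$ by Step 1, and (\ref{basic}) completes the proof.\fin

\begin{lem}\label{lem5}
There is an almost surely finite random variable $\Xi$ such that $\sum_{t\ge1}|\widehat q_t(\theta)-q_t(\theta)|\le Ck+\Xi$ for all $k\ge1$ and $\theta\in\Theta(k)$.
\end{lem}

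\pf
Put $g_t=|\widehat f^t_\theta-f^t_\theta|+|\widehat H^t_\theta-H^t_\theta|$ and $h_t=1+Y_t^2+(f^t_\theta)^2+(\widehat f^t_\theta)^2$. Since both variances are at least $1/M$,
\[
|\widehat q_t-q_t|\le Cg_th_t\le Ce^{\rho t/k}g_t^2+Ce^{-\rho t/k}h_t^2 .
\]
Only the lags $j\ge t$ occur in $g_t$, and for these $t=j-|t-j|$. For all lags, $-t\le j-|t-j|$. Apply Young's convolution inequality in $\ell^2$ to the first term and in $\ell^4$ to the second, using the first bound in (\ref{cone}). This gives
\[
\sum_{t\ge1}|\widehat q_t-q_t|\le C\sum_{s\in\Z}e^{-\rho|s|/k}\big(1+Y_s^4+|U_s|^4+|V_s|^2\big).
\]
By the ergodic theorem, the unweighted sum over $|s|\le J$ is at most $CJ$ plus a finite random variable, for all $J$. Now sum by parts.\fin

\begin{lem}\label{lem6}
Almost surely, for all large $N$, we have $\max_{n\le N}\sup_{\theta\in\Theta}D_n(\theta)\le N^{3/4}(\log N)^2$.
\end{lem}

\pf
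Expanding the square and using $\log s\le s-1$, we obtain
\[
q_t(\theta^*)-\widehat q_t(\theta)\le d_t(\theta):=(\xi_t^2-1)\Big(1-\frac{H_t}{\widehat H^t_\theta}\Big)+2\xi_t\sqrt{H_t}\,\frac{\widehat f^t_\theta-f_t}{\widehat H^t_\theta}.
\]
The $d_t(\theta)$ are martingale differences. By Lemma \ref{lem5} at $\theta^*$, it suffices to bound their partial sums. Put
\[
W_t(\theta)=|\xi_t^2-1|H_t+|\xi_t|\sqrt{H_t}\,\big(1+|\widehat f^t_\theta-f_t|\big).
\]
Then
\begin{equation}\label{lip}
|d_t(\theta)|\le CW_t(\theta),\qquad
|d_t(\theta)-d_t(\bar\theta)|\le CW_t(\theta)\big(|\widehat f^t_\theta-\widehat f^t_{\bar\theta}|+|\widehat H^t_\theta-\widehat H^t_{\bar\theta}|\big).
\end{equation}
By Young's inequality in $\ell^4$ and the ergodic theorem, almost surely, for large $N$,
\begin{equation}\label{Wb}
\sup_\theta\sum_{t\le N}\big(W_t(\theta)^2+\E_{t-1}W_t(\theta)^2\big)\le CN .
\end{equation}
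These bounds remain valid if $M$ is multiplied by a constant.

We discretize $\Theta$ by a deterministic form of Maurey's argument. Let $s=N^{-1/2}$. Round $\mu$ and $\omega$ up to multiples of $s$. Split each coordinate of $(\theta_j)_{j\le N}$ into its positive and negative parts, round the partial sums of each part down to multiples of $s$, and take increments. Call the result $\bar\theta$. Signs are preserved, and
\[
\sum_{j\le N}|\theta_j-\bar\theta_j|^2\le Cs,\qquad\max_{J\le N}\Big|\sum_{j\le J}(\theta_j-\bar\theta_j)\Big|\le Cs .
\]
The entries of $\bar\theta/s$ are integers whose absolute values sum to at most $C/s$. So $\bar\theta$ takes at most $\exp(C\sqrt N\log N)$ values. By (T2), (\ref{Wb}), a union bound and the Borel--Cantelli lemma, almost surely, for large $N$,
\[
\max_{\bar\theta}\max_{n\le N}\sum_{t\le n}d_t(\bar\theta)\le CN^{3/4}\sqrt{\log N}.
\]
With $\zeta$ as in Lemma \ref{lem2}, (\ref{dft}) shows that eventually $\sup_\lambda|\sum_{t\le N}\zeta_te^{\mathrm it\lambda}|^2\le N(\log N)^3$. Use Parseval's identity for the centered parts of $U$ and $V$, and the bound on partial sums for their means. We get
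\[
\sum_{t\le N}\big(|\widehat f^t_\theta-\widehat f^t_{\bar\theta}|^2+|\widehat H^t_\theta-\widehat H^t_{\bar\theta}|^2\big)\le CsN(\log N)^3 .
\]
By (\ref{lip}) and (\ref{Wb}), $\sum_{t\le N}|d_t(\theta)-d_t(\bar\theta)|\le CN^{3/4}(\log N)^{3/2}$, which proves the lemma.\fin

We can now prove the three parts of the theorem.

\medskip\noindent
(i.) and (ii.) Choose $N$ with $N/2<n\le N$. For $k>n^{4/5}$, Lemma \ref{lem6} gives $D_n(\theta)\le k$ when $n$ is large. For $k\le n^{4/5}$, Lemmas \ref{lem4} and \ref{lem5} give, at level $x$,
\[
D_n(\theta)\le C(k+x)+2\Xi-cn\|\delta(\theta)\|^2\qquad(\theta\in\Theta(k)).
\]
Taking $x=2\LL N$ and applying the Borel--Cantelli lemma proves (i.). Taking $x$ fixed and arbitrarily large proves (ii.).

\medskip\noindent
(iii.) Here $k$ is fixed, and constants may depend on it. By (\ref{main2}), we need only consider $\theta\in\Theta'$ with $\|\delta\|^2\le C\LL n/n$, since $D_n(\theta)\le0$ for the others. Let $E_t^2=1+\sum_{j\ge1}e^{-2\rho j/k}|\zeta_{t-j}|^2$. Then $|\Delta_t|\le E_t\|\delta\|_{[k]}$. Since $E_0\in L^p$, we have $\max_{t\le n}E_t=o(n^{1/p})$ almost surely, and so $\max_{t\le n}|\Delta_t|\to0$ uniformly. Therefore
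\[
P_t-R_t=(u_t+\xi_tv_t)^2-v_t^2/2+o(1)(1+\xi_t^2)E_t^2\|\delta\|^2 .
\]
The quadratic form $(u_t+\xi_tv_t)^2-v_t^2/2$ has mean $F(\delta)$ and rank at most $2$. Its norm with respect to $\|\cdot\|_{[k]}$ is at most $C(1+\xi_t^2)E_t^2$, which is integrable. The ergodic theorem for Hilbert--Schmidt operators, Lemma \ref{lem5} and the lower bound on $F$ now give, uniformly,
\begin{equation}\label{quad}
D_n(\theta)=\Lambda_n(\delta)-(1+o(1))nF(\delta)+O(1)\quad a.s.
\end{equation}

Let $\delta^J$ be the restriction of $\delta$ to the lags $j\le J$. Lemma \ref{lem3}, used with $2k$, shows that eventually
\[
|\Lambda_n(\delta-\delta^J)|\le Ce^{-\rho J/(2k)}\|\delta\|\sqrt{n\LL n}.
\]
Apply the law of the iterated logarithm for stationary ergodic martingale differences (Stout, 1970) to a countable dense set of directions supported on $\{0,\ldots,J\}$. Uniformly in $\delta$, it gives
\[
\Lambda_n(\delta^J)\le\big(G(\delta^J)^{1/2}+o(1)\|\delta\|\big)\sqrt{2n\LL n}.
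\]
Moreover, $G(\delta^J)^{1/2}\le G(\delta)^{1/2}+Ce^{-\rho J/k}\|\delta\|$. Since $J$ is arbitrary and $G\le2c^*(\Theta')F$,
\[
\Lambda_n(\delta)\le\big(2\sqrt{c^*(\Theta')}+o(1)\big)\sqrt{nF(\delta)\LL n}.
\]
Insert this in (\ref{quad}) and maximize over the value of $nF(\delta)$.\fin

\subsection{Proof of Theorem \ref{th2}}
Write $D_n(m)=\max_{\theta\in\Theta_m}D_n(\theta)$. Since $D_n(m^*)\ge0$,
\begin{equation}\label{comp}
\widehat C_n(m)-\widehat C_n(m^*)\ge\kappa_n(|m|-|m^*|)-D_n(m).
\end{equation}
There are finitely many $m\ne m^*$ with $|m|\le|m^*|$. For each of them, $\|\delta(\theta)\|$ is bounded away from $0$ on $\Theta_m$, by (\textbf{M2}) and compactness. Hence (\ref{main2}) gives $D_n(m)\le-cn$ eventually. As $\kappa_n=o(n)$, the difference (\ref{comp}) is eventually positive for these models.

Now let $|m|>|m^*|$, so that $|m|\le(|m^*|+1)(|m|-|m^*|)$. By Theorem \ref{th1}(ii.), the supremum of $D_n(m)/(|m|-|m^*|)$ over all such $m$ is $O_P(1)$. This proves (i.).

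For (ii.), choose $c'>c^*$ with $\kappa_n\ge c'\LL n$ for large $n$. By (\ref{main1}),
\[
\frac{D_n(m)}{|m|-|m^*|}\le C(|m^*|+1)+\frac{C\LL n}{|m|-|m^*|}.
\]
Choose an integer $k_0\ge|m^*|+2C/c'$. For large $n$ the right-hand side is less than $\kappa_n$ for all $m$ with $|m|>k_0$. The remaining models lie in $\Theta(k_0)$, and Theorem \ref{th1}(iii.) gives $D_n(m)<\kappa_n$ for all of them eventually. Thus $\widehat m_n=m^*$ for large $n$. The rate follows from (\ref{main2}) and $D_n(m^*)\ge0$.\fin

\subsection{Proof of Theorem \ref{th3}}
By scaling, assume that the innovations $\xi_t$ have variance $1$. Let $\Phi$ be the true autoregressive polynomial, let $\gamma_j$ be the autocovariances, and put $g=|\Phi(e^{\mathrm i\lambda})|^{-2}$. Integrals are taken with respect to normalized Lebesgue measure on the circle. Set
\[
J(\lambda)=n^{-1/2}\sum_{t=1}^nY_te^{\mathrm it\lambda},\qquad Q_k(\lambda)=\sum_{|j|<2k}(\widehat\gamma_j-\gamma_j)e^{\mathrm ij\lambda},\qquad s^2=\int|\Phi|^2|J|^2 .
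\]
Then $s^2\to1$ almost surely, and $\widehat\sigma_k^2$ is the minimum of $\int|P|^2|J|^2$ over polynomials $P$ of degree at most $k$ with $P(0)=1$. Put $\mathcal D_k=n\log(s^2/\widehat\sigma_k^2)$. We have $\mathcal D_{k^*}\ge0$, and for $k<k^*$ the ratio $\mathcal D_k/n$ has a negative limit. By the argument for Theorem \ref{th2}, it suffices to show that, almost surely,
\begin{equation}\label{goal}
\mathcal D_k\le C(k+\LL n)\ \text{ for large $n$ and all }k>k^*,\qquad
\limsup_n\frac{\mathcal D_k}{\LL n}\le2\ \text{ for each fixed }k>k^*.
\end{equation}

A log-concave law on the line satisfies a Poincar\'e inequality (Bobkov, 1999), and so do its products. Hence, for locally Lipschitz functions $\Psi$ of the noise and $q\ge2$,
\begin{equation}\label{poinc}
\|\Psi-\E\Psi\|_q\le C_q\big\||\nabla\Psi|\big\|_q .
\end{equation}
Up to a constant, $Q_k(\lambda)$ is a quadratic form in the noise with Hilbert--Schmidt norm at most $C\sqrt{k/n}$. Its mean is $O(1/n)$. Applying (\ref{poinc}) to this form and then to the norm of its gradient gives
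\begin{equation}\label{Qk}
\|Q_k(\lambda)\|_q\le C_q\sqrt{k/n}\qquad(k\le n).
\end{equation}
Let $\Gamma_k$ and $\widehat\Gamma_k$ be the $k\times k$ Toeplitz matrices of $(\gamma_j)$ and $(\widehat\gamma_j)$.

\medskip\noindent
\emph{Step 1: $k\le n^{4/5}$.} By (\ref{Qk}) with large $q$ on a grid of frequencies, $\|\widehat\Gamma_k-\Gamma_k\|\le\sup_\lambda|Q_k|\to0$ almost surely, uniformly in this range. We have $s^2-\widehat\sigma_k^2=\mathbf v'\widehat\Gamma_k^{-1}\mathbf v$, where $\mathbf v_j=\sum_i\Phi_i\widehat\gamma_{j-i}$ for $1\le j\le k$.

The quantity $n\mathbf v_j$ differs from $\sum_{t=1}^n\xi_tY_{t-j}=S_{n,j}/2$ by the martingale sum $\sum_{t=1}^j\xi_tY_{t-j}$ and a bounded number of products of two observations. All moments are finite, so this difference is almost surely $o(\sqrt n)$, uniformly in $j\le n^{4/5}$. Lemma \ref{lem3}, applied with $U=Y$, gives the first part of (\ref{goal}) in this range. For fixed $k$, the increments of $(S_{n,j}/2)_{1\le j\le k}$ have covariance $\Gamma_k$, so Stout's theorem gives the second part.

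\medskip\noindent
\emph{Step 2: two integral bounds.} We show that almost surely, for large $n$,
\begin{equation}\label{ints}
\int Q_k^4\le C(k/n)^2\quad(n^{4/5}<k\le n),\qquad\int|J|^{-1/40}\le C .
\end{equation}
The derivative of $J$ in a unit direction of the noise has $L^2(d\lambda)$ norm at most $Cn^{-1/2}$. The derivative of $Q_k$ is a partial Fourier sum of the derivative of $|J|^2$. Therefore
\[
\Big|\nabla\int Q_k^4\Big|\le Cn^{-1/2}\sup_\lambda|J|\,\Big(\int Q_k^6\Big)^{1/2}.
\]
By (\ref{dft}) and (\ref{Qk}), this has $L^q$ norm at most $C_q(k/n)^2\sqrt{\log n/k}$. The first bound in (\ref{ints}) follows from (\ref{poinc}), (\ref{Qk}) and the Borel--Cantelli lemma.

Since $\E|J(\lambda)|^2\ge\min g$, the real or the imaginary part of $J(\lambda)$ is a log-concave variable with variance bounded below. Its density is thus bounded, and $\E|J(\lambda)|^{-1/2}\le C$. In particular, $\int|J|^{-1/2}\le n^2$ eventually. The function $\int\max(|J|,n^{-1/4})^{-1/2}$ of the noise has bounded mean and Lipschitz constant at most $Cn^{-1/8}$. By (\ref{poinc}) it is eventually at most $C$. So the set $\mathcal A=\{|J|\le n^{-1/4}\}$ has measure at most $Cn^{-1/8}$, and the integral of $|J|^{-1/40}$ outside $\mathcal A$ is bounded. By H\"older's inequality,
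\[
\int_{\mathcal A}|J|^{-1/40}\le(n^2)^{1/20}(Cn^{-1/8})^{19/20}\longrightarrow0 .
\]

\medskip\noindent
\emph{Step 3: $n^{4/5}<k\le n$.} Let $x_1,\ldots,x_{2k}$ be the eigenvalues of $\Gamma_{2k}^{-1}\widehat\Gamma_{2k}$. Let $\Phi^{(j)}$ be the population prediction error polynomial of order $j$, let $\sigma_j^2$ be its error variance, and put $s_j^2=\int|\Phi^{(j)}|^2|J|^2$. Then $s_j^2\ge\widehat\sigma_j^2$, and $s_j^2=s^2$ for $j\ge k^*$. Computing the trace in the basis of orthogonal polynomials of $g$, and each Toeplitz determinant as a product of prediction variances, we obtain
\begin{equation}\label{det}
\sum_{i}(x_i-1-\log x_i)=\sum_{j=0}^{2k-1}\Big(\frac{s_j^2}{\sigma_j^2}-1-\log\frac{\widehat\sigma_j^2}{\sigma_j^2}\Big)\ge\sum_{j=0}^{2k-1}\log\frac{s_j^2}{\widehat\sigma_j^2}\ge\frac kn\mathcal D_k .
\end{equation}
In the last step we kept the terms $j\ge k$ and used $\widehat\sigma_j^2\le\widehat\sigma_k^2$.

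The eigenvectors can be viewed as polynomials $\pi_i$ of degree less than $2k$, orthonormal in $L^2(g)$. For the probability measures $d\nu_i=|\pi_i|^2g$,
\[
x_i=\int\frac{|J|^2}g\,d\nu_i=1+\int\frac{Q_k}g\,d\nu_i .
\]
Also $\sum_i|\pi_i|^2g\le2k\max g/\min g$. Jensen's inequality (here a form of Berezin's inequality) and (\ref{ints}) give
\[
\sum_i(x_i-1)^4\le Ck(k/n)^2,\qquad\sum_ix_i^{-1/80}\le Ck .
\]
For all $x>0$ we have $x-1-\log x\le C(x-1)^2(1+x^{-1/160})$. By the Cauchy--Schwarz inequality, the left-hand side of (\ref{det}) is at most $Ck^2/n$. Hence $\mathcal D_k\le Ck$.

\medskip\noindent
\emph{Step 4: $k>n$.} If $P(0)=1$, then $\int\log|P|\ge0$. Jensen's inequality and (\ref{ints}) give
\[
\widehat\sigma_k^2\ge\exp\int\log|J|^2\ge\Big(\int|J|^{-1/40}\Big)^{-80}\ge c .
\]
Thus $\mathcal D_k\le Cn\le Ck$, which completes the proof of (\ref{goal}).\fin

\subsection{Proofs of the results of Section 4}
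\noindent\textbf{Proof of Proposition \ref{prop1}.}
We treat the mean filter; the variance filter is handled in the same way. Let $A^*/B^*$ be the true filter in lowest terms. Put $k=|m|$ and $R=e^{\rho/k}$, and write $g_R(z)=g(Rz)$. Choose $\rho$ so that $(e^{\rho|m^*|}-1)M_0\le1/(2M_0)$. Then $\|B_R-B\|_W$ and $\|B^*_R-B^*\|_W$ are at most $1/(2M_0)$. A Neumann series gives
\[
\|1/B_R\|_W\le2M_0,\qquad\|1/B_R^*\|_W\le2M_0 .
\]
This proves the first inequality in (\ref{cone}). The same computation with $k=1$ gives (\textbf{A3}).

The polynomial $P=AB^*-A^*B$ has degree at most $k+|m^*|$, and $A/B-A^*/B^*=P/(BB^*)$. Two applications of Young's inequality to the coefficient sequences give
\[
\big\|(A/B-A^*/B^*)_R\big\|\le4M_0^2e^{\rho(1+|m^*|)}\|P\|\le4M_0^4e^{\rho(1+|m^*|)}\big\|A/B-A^*/B^*\big\|.
\]
This is the second inequality in (\ref{cone}), so (\textbf{M1}) holds. The admissible polynomials of given degrees form a compact set, on which $(A,B)\mapsto A/B$ is continuous in $\ell^1$. Hence $\Theta_m$ is compact. Finally, every representation of $A^*/B^*$ has the form $(hA^*,hB^*)$ for a polynomial $h$. A model containing $\theta^*$ therefore has all its degrees at least as large as those of $m^*$, which gives (\textbf{M2}).\fin

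\noindent\textbf{Proof of Corollary \ref{cor1}.}
Let $s_m$ be the minimum of $n^{-1}\sum_t(Y_t-\widehat f^t_\theta)^2$ over $\Theta_m$, and let $s^*$ be its value at $\theta^*$. Then $s^*\to\omega^*$ almost surely. In the models with $\omega$ fixed at $\omega^*$, the likelihood ratio statistic is $D_n^0(m)=n(s^*-s_m)/\omega^*$. Theorem \ref{th1} applies to it with $c^*\le2$, and Lemma \ref{lem6} gives $\sup_mD_n^0(m)=o(n)$.

With $\omega$ free, $-2\widehat L_n(\widehat\theta(m))=n\psi(s_m)$, where $\psi(s)=\min_\omega(s/\omega+\log\omega)$. This function has slope at least $1/M_0$ and equals $1+\log s$ near $\omega^*$. So $n\psi(s^*)-n\psi(s_m)$ is at most $(1+o(1))D_n^0(m)^+$, uniformly in $m$. It is nonnegative for $m=m^*$, and it is negative of order $n$ when $D_n^0(m)\le-cn$. The proof of Theorem \ref{th2} applies with this quantity in place of $D_n(m)$.\fin

\noindent\textbf{Proof of Corollary \ref{cor2}.}
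Take $\widetilde A(z)=\sum_{i\ge1}\alpha_iz^i$, $\widetilde B(z)=1-\sum_j\beta_jz^j$ and $\omega=\alpha_0/\widetilde B(1)$. Then (\ref{W}) holds with $M_0^2$ in place of $M_0$.

A strictly stationary GARCH process is causal and has a negative top Lyapunov exponent (Bougerol and Picard, 1992). The products of its random matrices then have a small moment that decays geometrically (Francq and Zako\"ian, 2010, Chapter 2). Hence $\E|Y_i^2-(Y_i^\circ)^2|^s$ decays geometrically for some $s>0$. Interpolating with the moment of order $r/2$ gives (\textbf{A1}), after decreasing $r$ slightly.

Up to an additive constant, the summable filter $1-\widetilde A/\widetilde B$ turns $(Y_t^2)$ into the white noise $(\xi_t^2-1)H_t$, whose variance is positive. This gives (\textbf{A2}). The result follows from Proposition \ref{prop1} and Theorem \ref{th2}.\fin

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
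An, H.-Z., Chen, Z.-G. and Hannan, E. J. (1982). Autocorrelation, autoregression and autoregressive approximation. \emph{Ann. Statist.} 10.

Bardet, J.-M., Kamila, K. and Kengne, W. (2020). Consistent model selection criteria and goodness-of-fit test for common time series models. \emph{Electron. J. Stat.} 14.

Bardet, J.-M. and Wintenberger, O. (2009). Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. \emph{Ann. Statist.} 37.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18.

Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27.

Bougerol, P. and Picard, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. \emph{J. Econometrics} 52.

Csisz\'ar, I. and Shields, P. C. (2000). The consistency of the BIC Markov order estimator. \emph{Ann. Statist.} 28.

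Diop, M. L. and Kengne, W. (2021). Inference and model selection in general causal time series with exogenous covariates. arXiv:2102.02870.

Francq, C. and Zako\"ian, J.-M. (2010). \emph{GARCH Models}. Wiley.

Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. \emph{IEEE Trans. Inform. Theory} 59.

Hannan, E. J. (1980). The estimation of the order of an ARMA process. \emph{Ann. Statist.} 8.

Hannan, E. J. and Quinn, B. G. (1979). The determination of the order of an autoregression. \emph{J. Roy. Statist. Soc. B} 41.

Jirak, M. (2012). Simultaneous confidence bands for Yule--Walker estimators and order selection. \emph{Ann. Statist.} 40.

Kengne, W. (2021). Strongly consistent model selection for general causal time series. \emph{Statist. Probab. Lett.} 171.

Mendes, E. F. (2026). Consistent order selection under non-identifiability and dependence. arXiv:2609.23220.

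Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.

P\"otscher, B. M. (1990). Estimation of autoregressive moving-average order given an infinite number of models and approximation of spectral densities. \emph{J. Time Ser. Anal.} 11.

Stout, W. F. (1970). The Hartman--Wintner law of the iterated logarithm for martingales. \emph{Ann. Math. Statist.} 41.

Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.

van Handel, R. (2011). On the minimal penalty for Markov order estimation. \emph{Probab. Theory Related Fields} 150.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.

Xiao, H. and Wu, W. B. (2014). Portmanteau test and simultaneous inference for serial covariances. \emph{Statist. Sinica} 24.
\endgroup
\end{document}
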